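\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf{Pr}}
\newcommand{\ep}{\varepsilon}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\begin{document}

\title{\textbf{Classification of Gibbs Ensembles of Nonintersecting Paths}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borodin and Shlosman attached to every sequence of step weights $c_t$ a family of determinantal Gibbs ensembles of nonintersecting paths. For every such sequence we classify the Gibbs ensembles that are invariant under the vertical shift. Apart from frozen measures, their ensembles are the only ergodic ones if and only if $\sum\min(c_t,1/c_t)$ diverges at both ends. In the other cases the ergodic measures are parametrized by boundary data at infinity.

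The same condition decides whether their ensembles are extremal, and whether there is any Gibbs measure, invariant or not, with delocalized height.
\end{abstract}

\section{Introduction}

Any construction of Gibbs measures raises the question whether it has found all of them. For dimers with doubly periodic weights the answer is due to Sheffield \cite{Sh} and Kenyon, Okounkov and Sheffield \cite{KOS}: each non-frozen slope carries exactly one ergodic Gibbs measure, and that measure is determinantal. The proof uses a variational principle, and it needs both the weights and the measure to be invariant under a lattice of rank two. Whether the classification extends to non-periodic graphs is asked in \cite[\S5.1]{BCT}.

Borodin and Shlosman \cite{BS} constructed Gibbs measures for weights that vary arbitrarily in one direction. Our aim is to find the converse of their theorem.

For each $t\in\Z$ the step from column $t-1$ to column $t$ of $\Z^2$ is given a parameter $c_t>0$ and one of two types:
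\[
\psi_t(u)=1+c_tu\quad(\text{type }\beta),\qquad \psi_t(u)=(1-c_tu)^{-1}\quad(\text{type }\alpha).
\]
The downward steps allowed in \cite{BS} reduce to these by a shear that inverts the parameter \cite[\S3.6]{BS}, so our results cover them too. For $\Im z>0$ let $C_\pm$ run from $\bar z$ to $z$ through the positive or negative half-axis, and put
\begin{equation}\label{kernel}
K_{s,t}(x-y)=\begin{cases}
\dfrac1{2\pi i}\displaystyle\int_{C_+}\prod_{k=s+1}^{t}\psi_k(u)^{-1}\,\frac{du}{u^{x-y+1}},& s\le t,\\[3mm]
\dfrac1{2\pi i}\displaystyle\int_{C_-}\prod_{k=t+1}^{s}\psi_k(u)\,\frac{du}{u^{x-y+1}},& s>t.
\end{cases}
\end{equation}
Theorem 1 of \cite{BS} says that this kernel defines a determinantal field $\mu_z$, that $\mu_z$ is invariant under vertical shifts, and that it is a Gibbs ensemble of nonintersecting paths. Each column of $\mu_z$ is the discrete sine process of density $\arg z/\pi$.

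Our results are governed by the two series
\[
\Sigma_+=\sum_{t>0}\ep_t,\qquad \Sigma_-=\sum_{t\le0}\ep_t,\qquad\text{where }\ep_t=\min(c_t,1/c_t).
\]
\begin{enumerate}
\item If both series diverge, the $\mu_z$ are the only non-frozen Gibbs measures that are ergodic under the vertical shift.
\item If a series converges, the paths come to rest at the corresponding end. Their limiting positions are additional parameters, and there are no others.
\item The $\mu_z$ are extremal exactly when both series diverge. Their mixtures are then the only Gibbs measures with delocalized height, with no invariance assumed (Section \ref{deloc}).
\end{enumerate}

Besides \cite{Sh,KOS}, the closest results that we know concern uniform lozenge tilings. Laslier \cite{La} proved that local limits are stable under bounded changes of the boundary height. Aggarwal \cite{Ag} identified the local limit at every liquid point of a limit shape. We assume no limit shape, and the weights may tend to $0$ or $\infty$.

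The proof compares a Gibbs field with noncolliding random walks \cite{KOR,GP} started from one of its own columns. The comparison uses the cluster swapping of \cite{Sh}, and a count of sign changes in the spirit of \cite{Li}. The sharp condition comes from an exact identity for two interchanged steps, formula (\ref{top}) below. At the end we need uniqueness for a discrete log-gas. Continuous analogues of that step were proved by other methods in \cite{As,CL}.

\subsection{Heights and the Gibbs property}

We describe paths by a height function $h:\Z^2\to\Z$. Up to an additive constant, $h(t,x)$ counts the paths above the level $x+\frac12$ in column $t$. Put
\[
n_t(x)=h(t,x-1)-h(t,x),\qquad j_t(x)=h(t,x)-h(t-1,x).
\]
Then $X_t=\{x:n_t(x)=1\}$ is the set of particles in column $t$, and $j_t(x)$ records whether a path crosses the level $x+\frac12$ during step $t$. We call $h$ \emph{admissible} if all $n_t(x)$ and $j_t(x)$ lie in $\{0,1\}$ and
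\[
j_t(x)\le n_{t-1}(x)\ \text{ for type }\beta,\qquad j_t(x)\le 1-n_t(x)\ \text{ for type }\alpha.
\]
Thus in a $\beta$-step each particle stays or moves up by one. In an $\alpha$-step each particle stays or moves up, remaining strictly below the old position of the next particle.

A \emph{Gibbs measure} is a law on admissible functions modulo constants such that, given the heights outside a finite set, the heights inside have law proportional to $\prod c_t^{\,j_t(x)}$. This is the definition of \cite{BS} written in terms of heights.

The words \emph{stationary} and \emph{ergodic} always refer to the vertical shift alone. An ergodic measure has a density $\rho=\E n_t(0)$, which is the same in all columns, and fluxes $J_t=\E j_t(0)\in[0,m_t]$. Here $m_t=\rho$ for type $\beta$ and $m_t=1-\rho$ for type $\alpha$. The measure is \emph{frozen} if $\rho\in\{0,1\}$, or $J_t=0$ for all $t$, or $J_t=m_t$ for all $t$. Frozen configurations admit no finite modification, so for them the Gibbs property is vacuous.

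\subsection{Boundary data}

A step is \emph{slow} if $c_t\le1$ and \emph{fast} otherwise. The maximal $\beta$-step is $h(t,x)=h(t-1,x-1)$, and the maximal $\alpha$-step is $h(t,x)=h(t-1,x+1)+1$. We subtract this motion at the fast steps, by setting
\[
\hat h_t(x)=h(t,x+a_t)-a_t',\qquad a_0=a_0'=0.
\]
The increment of $(a_t,a_t')$ is $(0,0)$ at a slow step, $(1,0)$ at a fast $\beta$-step, and $(-1,1)$ at a fast $\alpha$-step.

Then $\hat h_t-\hat h_{t-1}$ takes values in $\{0,1\}$ at slow steps and in $\{0,-1\}$ at fast steps. We call $(t,x)$ a \emph{change} if this difference is nonzero at $x$. The Gibbs weight is the product of $\ep_t$ over all changes.

We write $\xi^\pm=\lim_{t\to\pm\infty}\hat h_t$ when the pointwise limit exists. A pair $(\xi^-,\xi^+)$, taken modulo a common constant, is \emph{attainable} if some admissible function has these limits.

\subsection{Main result}

\begin{theorem}\label{main}
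\textbf{i)} If $\Sigma_-=\Sigma_+=\infty$, the non-frozen ergodic Gibbs measures are exactly the $\mu_z$, $\Im z>0$, and these are distinct.

\textbf{ii)} Let $\Sigma_-<\infty=\Sigma_+$. Under every non-frozen ergodic Gibbs measure $\xi^-$ exists, and there is a unique $r>0$ such that
\begin{equation}\label{flux}
J_t=\tfrac1\pi\arg\psi_t(re^{i\pi\rho})\quad\text{for all }t.
\end{equation}
Let $P$ be the law of the particles of $\xi^-$. The map $\mu\mapsto(P,r)$ is a bijection from these measures onto the set of all pairs in which $r>0$ and $P$ is an ergodic law on $\{0,1\}^\Z$ of density in $(0,1)$. The case $\Sigma_+<\infty=\Sigma_-$ is symmetric.

\textbf{iii)} Let $\Sigma_-,\Sigma_+<\infty$. Under every non-frozen ergodic Gibbs measure both limits $\xi^\pm$ exist. Conversely, every ergodic law on attainable pairs, of density in $(0,1)$, is the law of $(\xi^-,\xi^+)$ for exactly one stationary Gibbs measure, and that measure is ergodic.

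\textbf{iv)} The $\mu_z$ exhaust the non-frozen ergodic Gibbs measures if and only if $\Sigma_-=\Sigma_+=\infty$.
\end{theorem}

\section{Examples}

\textbf{1.} Equal $\beta$-steps give uniform lozenge tilings, and alternating $\alpha$- and $\beta$-steps give domino tilings. Here part \textbf{i} strengthens the classification of \cite{Sh}: ergodicity under the one vertical shift forces a non-frozen Gibbs measure to be doubly periodic. Part \textbf{i} also applies to every sequence, periodic or not, that stays away from $0$ and $\infty$.

\textbf{2.} For $c_t=(1+|t|)^{-a}$ there is a transition. When $|a|\le1$ the $\mu_z$ are the only non-frozen ergodic measures. When $|a|>1$ there is an infinite-dimensional family of them.

\textbf{3.} The first example of \cite{BS} has $\beta$-steps with $c_t=\varkappa e^{\tau t}$, $\tau>0$. It falls under part \textbf{iii}. Every pair of density in $(0,1)$ is attainable. Indeed, if $t_0$ is the last slow step, take
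\[
\hat h_t(x)=\max\{\xi^\pm(x),\ (\xi^-\vee\xi^+)(x+|t-t_0|)\}\qquad\text{for }\pm(t-t_0)\ge0.
\]
It is observed in \cite{BS} that $\mu_z$ couples two sine processes at $t=\pm\infty$. By part \textbf{iii} this coupling determines the measure, and any other ergodic coupling of two height profiles can be prescribed in its place.

\section{Proof of the Main Result}

Sections \ref{sswap}--\ref{swalk} collect the tools. The main step is Proposition \ref{markov}. Parts \textbf{i}, \textbf{ii} and \textbf{iii} are proved in Sections \ref{si}, \ref{sii} and \ref{siii}, and part \textbf{iv} at the end of Section \ref{sii}.

\subsection{Symmetries and swaps}\label{sswap}

A \emph{hop} at $(t,x)$ raises $h(t,x)$ by one. It moves a particle of column $t$ from $x$ to $x+1$. Admissible functions that agree off a finite set are connected by hops and their inverses. So the Gibbs property says that each admissible hop at $(t,x)$ multiplies probabilities by $c_t/c_{t+1}$. Statements of this kind refer to conditional probabilities given all the other heights. In particular, finite modifications preserve null sets.

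Make $\Z^2$ a planar triangulation by joining $(t-1,x-1)$ to $(t,x)$ in $\beta$-steps, and $(t-1,x)$ to $(t,x-1)$ in $\alpha$-steps. Admissibility means that the increment along each edge, suitably oriented, is $0$ or $1$. Hence maxima and minima of admissible functions are admissible, and the difference of two admissible functions is $1$-Lipschitz. The logarithm of the weight is linear in $h$. By Holley's inequality \cite{Ho}, finite-volume Gibbs measures increase with their boundary values.

The following maps send Gibbs measures to Gibbs measures.
\begin{itemize}
\item[(S1)] $h(t,x)\mapsto h(t,-x)-x$. This exchanges particles with holes and $\alpha$ with $\beta$. It keeps $c_t$ and $J_t$.
\item[(S2)] $h(t,x)\mapsto-h(-t,-x)$. This reverses the order of the steps and keeps their types, parameters and fluxes.
\item[(S3)] $X_t\mapsto s_t-X_t$, where $s_t-s_{t-1}$ is $1$ for type $\beta$ and $-1$ for type $\alpha$. This keeps the types, and replaces $c_t$ by $1/c_t$ and $J_t$ by $m_t-J_t$.
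\end{itemize}

\begin{lemma}\label{nonfrozen}
A non-frozen ergodic Gibbs measure has $0<J_t<m_t$ for every $t$.
\end{lemma}

\begin{proof}
Suppose $J_t=0<J_{t+1}$. With positive probability some particle $(t,x)$ has a hole above it and moves in step $t+1$. The hop at $(t,x)$ is then admissible and produces $j_t(x)=1$, a contradiction. By (S2) and (S3), each of the sets $\{t:J_t=0\}$ and $\{t:J_t=m_t\}$ is therefore empty or all of $\Z$.
\end{proof}

The next lemma is a form of the cluster swapping of \cite{Sh}.

\begin{lemma}\label{swap}
Let $h,h'$ be independent fields that are Gibbs in a region $D$. Let $m\in\Z$ and let $W$ be finite. Call the connected components of $\{h-h'\ne m\}$ clusters. Exchange $h$ and $h'+m$ on all finite clusters that meet $W$ and lie in $D$. This is an involution that preserves the joint law.
\end{lemma}

\begin{proof}
We have $h=h'+m$ on the outer boundary of a cluster, so the exchange preserves admissibility. It preserves the clusters and the sum $h+h'$, and hence the product of the weights.
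\end{proof}

Note that $h-h'-m$ has a constant sign on each cluster.

\subsection{Interchanging two steps}

\begin{lemma}\label{comm}
Let $h$ be a stationary Gibbs field of density in $(0,1)$. Resample column $t$, given the other columns, as if steps $t$ and $t+1$ were interchanged. The result is Gibbs for the interchanged sequence. The operation preserves ergodicity and stochastic order.
\end{lemma}

\begin{proof}
If $x\notin X_{t-1}$ and $x+1\in X_{t-1}$, then $j_t(x)=0$ for both types of step. In either order of the two steps, such sites cut column $t$ into finite pieces that are conditionally independent. This gives the claims on ergodicity and order.

For finitely many particles, the weight of a step from $\{x_i\}$ to $\{y_k\}$ is $\det[\psi^{[y_k-x_i]}]$, where $\psi^{[m]}$ is the $m$-th Taylor coefficient of $\psi$. By the Cauchy--Binet formula the two-step weight, summed over the middle column, depends only on $\psi_t\psi_{t+1}$.

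Apply this to a long finite string of consecutive paths. Its two-step weight is a product over pieces, and the pieces away from its ends are those of the infinite system. Hence every piece can be filled in the new order. Also, a finite modification of the other columns changes the summed weight by the same factor in both orders. This gives the Gibbs property of the new field.
\end{proof}

For two $\beta$-steps with parameters $c,c'$ the operation is explicit. Fix columns $0$ and $2$, and consider a \emph{run} of $X_0$, that is, a maximal string of consecutive particles. Counting from its top, $k$ particles move by two, the next $l$ move by one, and the rest stay. The number of particles that move in the first step is $k+i$, where $i\in\{0,\dots,l\}$ has weight $c^ic'^{\,l-i}$. The interchange replaces $i$ by $l-i$ in law. So each of the two steps keeps its flux.

Put $q=c'/c$. Let $p$ and $p^*$ be the conditional probabilities that the top particle moves in the first step, before and after the interchange. If $k\ge1$ both equal $1$. If $k=0$, then $p=(1+\dots+q^{l-1})/(1+\dots+q^l)$ and $p^*=qp$. Thus
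\begin{equation}\label{top}
p^*=qp+(1-q)\mathbf 1_{k\ge1}.
\end{equation}

\subsection{Noncolliding walks from a stationary column}\label{swalk}

For $X\subset\Z$ put
\[
\Delta_x(X)=\lim_{L\to\infty}\prod_{s\in X\setminus\{x\},\ |s|\le L}\frac{x+1-s}{x-s}.
\]
For finite $X$ this is the factor by which a hop at $x$ changes the Vandermonde determinant $V(X)$.

Call $X$ \emph{regular} if it has the same density on both half-lines and $\sum_{s\in X,\,0<|s|\le L}1/s$ converges as $L\to\infty$. Cotlar's theorem \cite{Co} says that $\sum_{0<|s|\le L}f_s/s$ converges a.s.\ for every integrable stationary sequence $f_s$. So a stationary random set is a.s.\ regular.

For regular $X$ the limit $\Delta_x(X)$ is finite, and it is positive when $x+1\notin X$. The factor of a hop is unchanged by (S1), because the product of $(x+1-s)/(x-s)$ over all $s\ne x,x+1$ telescopes to $1$.

\begin{lemma}\label{mean}
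Let $Y$ be a stationary random set whose density $d$, possibly random, is less than $1$. For every shift-invariant random variable $F\ge0$,
\[
\E[F\,\mathbf 1_{0\in Y}\Delta_0(Y)]=\tfrac1\pi\E[F\sin\pi d].
\]
\end{lemma}

\begin{proof}
Let $R(u)=\lim_L\prod_{s\in Y,|s|\le L}\frac{u+1-s}{u-s}$. For $\Im u>0$,
\[
\log R(u)=\mathrm{p.v.}\sum_{s\in Y}\int_{s-1}^s\frac{dv}{u-v}.
\]
So $\Im R\le0$ in the upper half-plane. The function $R$ is real and meromorphic, with residue $\Delta_s(Y)$ at $s\in Y$. Its Herglotz representation gives, for some $b\ge0$,
\[
-\Im R(iy)=by+\sum_{s\in Y}\Delta_s(Y)\frac{y}{s^2+y^2}.
\]
As $y\to\infty$ we have $\arg R(iy)\to-\pi d$. Also $\log|R(iy)|\to0$, by regularity and Abel summation, since $v^2/(v^2+y^2)$ is monotone in $|v|$ and tends to $0$. Hence $b=0$ and the sum tends to $\sin\pi d$. By the ergodic theorem the same sum tends to $\pi$ times the conditional mean of $\mathbf 1_{0\in Y}\Delta_0(Y)$ given the invariant events.
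\end{proof}

\begin{lemma}\label{walk}
For each $t$ and $r>0$ there is a shift-equivariant kernel $p_t^r$ from column $t-1$ to column $t$. It is defined almost everywhere for every stationary law whose density is a.s.\ a constant $\rho\in(0,1)$, and it has the following properties.
\begin{itemize}
\item[(a)] $p_t^r(X_{t-1},\cdot)$ is the only law under which each admissible hop at $(t,x)$ multiplies probabilities by $c_tr\Delta_x(X_t)$. In particular it is tail trivial.
\item[(b)] An admissible hop at $(t-1,x)$, with column $t$ fixed, divides $p_t^r$ by $c_tr\Delta_x(X_{t-1})$.
\item[(c)] The spatial average of $j_t$ is a.s.\ given by (\ref{flux}).
\item[(d)] The law of $h(t,\cdot)$ is stochastically increasing in $h(t-1,\cdot)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (S1) we may take a $\beta$-step. Write $c=c_t$ and $X=X_{t-1}$, and let $e\in\{0,1\}^X$ list the moves. For regular $X$ the odds $cr\Delta_x(X+e)$ in (a) are continuous and increasing functions of the other coordinates of $e$. So there are a largest and a smallest law with these odds. They are the limits of finite-volume laws with boundary values $e\equiv1$ and $e\equiv0$, and they are equivariant in $X$.

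Take either of the two, with $X$ stationary. Let $X^1$ and $X^0$ be the sets of particles that move and that stay, and let $J$ be the density of $X^1$. For a particle at $0$ the odds of moving are $cr\Delta_0(X^0)/\Delta_0(-X^1)$. The numerator vanishes when moving is forbidden, and the denominator vanishes when staying is forbidden. Therefore, for bounded $F\ge0$,
\[
\E[F(J)\mathbf 1_{0\in X^1}\Delta_0(-X^1)]=cr\,\E[F(J)\mathbf 1_{0\in X^0}\Delta_0(X^0)].
\]
(This is a stationary relative of the dynamical loop equation \cite{GH}.) By Lemma \ref{mean}, $\sin\pi J=cr\sin\pi(\rho-J)$ a.s. The only solution in $[0,\rho]$ is $J=\frac1\pi\arg(1+cre^{i\pi\rho})$. The two ordered laws thus have the same mean, so they coincide for a.e.\ $X$. This proves (a) and (c).

Now keep only the $N$ particles of $X$ in a window $[-L',L]$, where $L\to\infty$ and $L'/L\to1$. Call this set $X_L$, and consider the finite kernel
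\[
\frac{(cr)^{\sum e_x}\,V(X_L+e)}{(1+cr)^N\,V(X_L)}.
\]
It sums to one, by multilinearity of the determinant. Its odds converge to those in (a), uniformly in $e$. So it converges to $p_t^r$. Property (b) is immediate for the finite kernel and passes to the limit.

For (d), use the same range of path labels for both initial columns. Holley's inequality then applies, because $V$ is log-supermodular on increasing tuples.
\end{proof}

By (a) and (b), the Markov chain with kernels $p_t^r$ started from a stationary column is Gibbs to the right of that column.

The kernels also preserve ergodicity, jointly with any data adjoined to the initial column. Indeed, spatial averages of functions that are local in the new column are tail variables for $p_t^r$. So they depend on the old data only.

Finally, the right side of (\ref{flux}) increases strictly from $0$ to $m_t$ as $c_tr$ goes from $0$ to $\infty$.

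\subsection{The Markov property}

We allow an extra random object $\eta$ on which the shift acts. It will be needed in Section \ref{deloc}.

\begin{proposition}\label{markov}
Suppose that $\Sigma_+=\infty$. Let $(\eta,h)$ be jointly ergodic, and let $h$ be non-frozen and Gibbs conditionally on $\eta$. Then there is $r>0$ such that for every $t$, given $\eta$ and the columns before $t$, column $t$ has law $p_t^r(X_{t-1},\cdot)$.
\end{proposition}

\begin{proof}
Let $\omega$ consist of $\eta$ and the columns $t\le0$. The main claim is that for some $r>0$,
\begin{equation}\label{claim}
\text{an admissible hop at $(0,x)$ multiplies the law of $\omega$ by }c_0r\Delta_x(X_0).
\end{equation}

\textbf{1.} \emph{Choice of the steps.} The claim is unaffected by (S1), by (S3), which inverts $r$, and by interchanges of steps with positive indices. We may therefore assume that the steps with positive indices include an infinite family of $\beta$-steps whose parameters satisfy
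\[
b_k\le b_1,\qquad \sum_k b_k=\infty.
\]
Indeed, $\sum\ep_t$ diverges over the steps of one type, which (S1) turns into $\beta$. If their parameters have a limit point in $(0,\infty)$, take a monotone subsequence converging to it, and use (S3) to make it nonincreasing. Otherwise, after (S3), the sum diverges over the slow steps. Their parameters tend to $0$, so one of them is the largest.

Move $b_1$ to position $1$ by Lemma \ref{comm}. The field stays non-frozen, since distant steps are untouched. For any given $T$ we can then move $b_2,\dots,b_T$ to positions $2,\dots,T$ without touching the columns $t\le1$. So we assume that $c_t=b_t$ for $1\le t\le T$.

By Lemma \ref{nonfrozen} we can choose $r$ so that (\ref{flux}) holds for $t=1$. Let $h'$ be the Markov chain with parameter $r$ and steps $b_1,b_2,\dots$, started from $h(0,\cdot)$. We take it independent of $h$ given $\omega$.

\textbf{2.} \emph{Raising a distant boundary does not affect the first step.} Fix an integer $s\ge0$. Let $\tilde h$ be the largest Gibbs field in the strip $0\le t\le T$ with boundary columns
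\[
\tilde h(0,x)=h(0,x),\qquad \tilde h(T,x)=\min\{h'(T,x)+s,\ h(0,x-T)\}.
\]
These values are feasible, since $\min\{h'(t,x)+s,h(0,x-t)\}$ is admissible. The field $\tilde h$ is the limit of finite-volume laws with the largest admissible boundary values. It is stationary and stochastically dominates $h'$. We show that
\begin{equation}\label{delta}
\delta_T:=\E[\tilde j_1(0)-j_1'(0)]\to0\qquad(T\to\infty).
\end{equation}

Let $\gamma$ be the same expectation restricted to the event that $0$ is the top of a run of $X_0$. Let $d_t$ be the difference of the fluxes of $\tilde h$ and $h'$ at step $t$. Then $\sum_{t\le T}d_t\le s$ and $d_1\ge\gamma$.

For $t\ge2$, move step $t$ to position $2$ in both fields. This preserves $\gamma$, $d_t$ and the stochastic order. Now interchange the first two steps, and apply (\ref{top}) with $q=b_t/b_1\le1$. The event $\{k\ge1\}$ is increasing, so the top particles contribute at least $q\gamma$ to $d_t$. The other particles contribute a nonnegative amount. Hence $d_t\ge\gamma b_t/b_1$, and
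\begin{equation}\label{gamma}
\gamma\le \frac{s\,b_1}{b_1+\dots+b_T}\to0.
\end{equation}

We pass from top particles to all particles. Suppose $0\in X_0$, and condition on $\omega$ and $h'(T,\cdot)$. Let $\pi_i$ and $\tilde\pi_i$ be the probabilities, for $h'$ and $\tilde h$, that exactly $i$ particles of the run containing $0$ move in step $1$. Then
\[
\pi_i\tilde\pi_0\le\pi_0\tilde\pi_i.
\]
To see this, take independent samples in a finite box with ordered boundary values. A cluster on which $h'>\tilde h$ lies inside the box. So Lemma \ref{swap} maps the outcome $(i,0)$ injectively into the outcome $(0,i)$. The inequality survives averaging over the boundary values of $h'$ and the passage to the limit.

It follows that the total variation distance between $\pi$ and $\tilde\pi$ is at most $(\pi_0-\tilde\pi_0)/\pi_0$. The numerator tends to $0$ in probability by (\ref{gamma}). The denominator is a reverse martingale in $T$. So (\ref{delta}) follows once we know that its limit is a.s.\ positive.

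The set of paths of $h'$ that pause only finitely often is closed upwards. By stationarity it is empty or contains all paths. The second alternative has probability zero. For on that event the density of pauses at step $t$ would tend to $0$ in mean, while by Lemma \ref{walk}(c) it is at least $\rho-J_1>0$. So every path pauses.

Moving the first pause of each path in our run to step $1$ is a finite modification. After it no particle of the run moves in step $1$. The event $\{\lim\pi_0=0\}$ is unchanged by this modification, and on it some particle of the run a.s.\ does move. So this event is null, and (\ref{delta}) is proved.

\textbf{3.} \emph{Counting sign changes.} Let $f(\omega)$ and $f'(\omega)$ be the conditional probabilities that $j_1(0)=1$ and that $j_1'(0)=1$. They have the same mean. We show that they are equal.

Suppose not, and put $\kappa=\E(f-f')_+=\E(f-f')_->0$. Let $\chi_\pm(x)$ indicate that $\pm(f-f')>0$ at the shift of $\omega$ by $x$. Sample $\tilde h$ independently of $h$, given $\omega$ and $h'(T,\cdot)$. Put
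\[
g=h-\tilde h,\qquad Z_\pm=\pm\frac1\ell\sum_{x=1}^\ell\chi_\pm(x)\,g(1,x).
\]
Both $(\omega,j_1)$ and $(\omega,j_1')$ are ergodic, and their laws do not depend on $T$. Moreover $\tilde j_1$ can be coupled above $j_1'$. Hence $\E|Z_\pm-\kappa|\le o(1)+\delta_T$, where $o(1)\to0$ as $\ell\to\infty$, uniformly in $T$ and $s$.

Fix $\ell$, and then $T$, so that this bound is below $\kappa/4$ for all $0\le s<3\ell$. Then choose $s$ in this range with
\begin{equation}\label{rare}
\PP\{h(T,0)-h'(T,0)=s\}\le\frac1{3\ell}.
\end{equation}

Call a cluster of $\{g\ne0\}$ \emph{anchored} if it is infinite or meets column $T$. Let $A_\pm$ be the event that no anchored cluster of sign $\pm$ meets the window $\{1\}\times[1,\ell]$. Swapping the other clusters that meet the window preserves $A_\pm$ and reverses their contribution to $Z_\pm$. So $\E[Z_\pm;A_\pm]\le0$, which gives $\PP(A_\pm)\le1/4$. Thus with probability at least $1/2$ the window is \emph{mixed}: it meets anchored clusters of both signs.

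Take $N$ consecutive windows, and suppose that $M$ of them are mixed. Choose one point from each mixed window, in anchored clusters of alternating signs. Each point is joined, inside its cluster, to the bottom, right or top side of the rectangle $[1,T]\times[0,N\ell+1]$. Paths of opposite signs are disjoint. By planarity their endpoints come in the same order as their starting points.

At most $2T$ endpoints lie on the top and bottom sides. On the right side, $g>0$ implies $h>h'+s$, and $g<0$ implies $h<h'+s$. Since $h-h'$ is $1$-Lipschitz, it takes the value $s$ between any two consecutive endpoints on that side. Therefore
\[
M\le 2T+1+\#\{x\in[0,N\ell+1]:h(T,x)-h'(T,x)=s\}.
\]
Take expectations and let $N\to\infty$. By (\ref{rare}) we get $1/2\le1/3$. This contradiction proves that $f=f'$.

\textbf{4.} \emph{Conclusion.} Suppose that the hop at $(0,0)$ is admissible for $\omega$, and let $\omega^+$ be its result. The hop is admissible for $h$ exactly when $j_1(0)=1$. Its inverse is admissible exactly when $j_1(1)=0$. If $Q$ is the law of $\omega$, the Gibbs property therefore reads
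\[
Q(d\omega^+)\,\PP\{j_1(1)=0\mid\omega^+\}=\frac{c_0}{c_1}\,Q(d\omega)\,\PP\{j_1(0)=1\mid\omega\}.
\]
By step 3 both conditional probabilities are those of $p_1^r$, so they are positive. By Lemma \ref{walk}(b), the one on the right is $c_1r\Delta_0(X_0)$ times the one on the left. This proves (\ref{claim}).

Return to the original sequence of steps. By Lemma \ref{walk}(a), column $0$ has conditional law $p_0^r$. In the same way, column $t$ has conditional law $p_t^{r_t}$ for some $r_t$. By (a) and (b), a hop at $(t,x)$ then multiplies probabilities by $c_tr_t/(c_{t+1}r_{t+1})$. Such hops occur with positive probability, because the kernels charge every admissible local pattern. So the Gibbs property gives $r_t=r_{t+1}$.
\end{proof}

\subsection{Two divergent series}\label{si}

\begin{lemma}\label{fermi}
Let $(\eta,X)$ be jointly stationary, with $X\subset\Z$ a.s.\ of density $\rho\in(0,1)$. Suppose that, given $\eta$, each hop multiplies the law of $X$ by $\Delta_x(X)^2$. Then $X$ is the discrete sine process of density $\rho$, and it is independent of $\eta$.
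\end{lemma}

\begin{proof}
We show that the square root of the law is the ground state of free fermions. Let $a_x,a_x^*$ be the fermionic annihilation and creation operators. In the Fock space over $[-L,L]$ consider the unit vector
\[
\Psi_L^\eta=\sum_Y\sqrt{\PP\{X\cap[-L,L]=Y\mid\eta\}}\ |Y\rangle.
\]
The operator $a_{x+1}^*a_x$ performs a hop, with sign $+1$. By the Cauchy--Schwarz inequality and the hypothesis,
\begin{equation}\label{kin}
\langle\Psi_L^\eta,a_{x+1}^*a_x\Psi_L^\eta\rangle\ge\E[\mathbf 1_{x\in X}\Delta_x(X)\mid\eta].
\end{equation}

Let $F$ be a function of $\eta$ with $0\le F\le1$, and let $A$ be a local operator. Write $F_x$ and $A_x$ for their shifts by $x$. Let $\varphi_F(A)$ be the limit, along a subsequence of $L$, of the average of $\E[F_x\langle\Psi_L^\eta,A_x\Psi_L^\eta\rangle]$ over those $x$ for which $A_x$ is supported in $[-L,L]$. These are positive, shift-invariant functionals, and $\varphi_F\le\varphi_1$. On diagonal operators,
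\[
\varphi_F\Bigl(\prod_i a_{x_i}^*a_{x_i}\Bigr)=\E\Bigl[F\prod_i\mathbf 1_{x_i\in X}\Bigr].
\]

The two-point function of $\varphi_1$ has the form
\[
\varphi_1(a_x^*a_y)=\frac1{2\pi}\int_{-\pi}^\pi e^{i\theta(x-y)}w(\theta)\,d\theta,
\]
where $0\le w\le1$ and $w$ has mean $\rho$. By (\ref{kin}) and Lemma \ref{mean}, the mean of $w(\theta)\cos\theta$ is at least $\sin(\pi\rho)/\pi$. The only such function is the indicator of $[-\pi\rho,\pi\rho]$.

Hence $\varphi_1(B^*B)=0$ whenever $B$ annihilates a mode outside this arc or creates a mode inside it. The same holds for $\varphi_F$, so $\varphi_F(AB)=\varphi_F(B^*A)=0$ for all $A$. Each $a_x$ is the sum of such a $B$ and the adjoint of another. Normal ordering now shows that $\varphi_F$ is $\E F$ times the corresponding Fock state. By Wick's formula,
\[
\E\Bigl[F\prod_i\mathbf 1_{x_i\in X}\Bigr]=\E F\cdot\det\Bigl[\frac{\sin\pi\rho(x_i-x_k)}{\pi(x_i-x_k)}\Bigr].
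\]
This is the assertion.
\end{proof}

\begin{lemma}\label{bs}
The measure $\mu_z$ is ergodic and has $J_t=\frac1\pi\arg\psi_t(z)$. In particular it is not frozen.
\end{lemma}

\begin{proof}
Take the contours in (\ref{kernel}) on the circle $|u|=|z|$. By the Riemann--Lebesgue lemma $|z|^xK_{s,t}(x)\to0$ as $|x|\to\infty$. So the particles are mixing, and they determine the heights.

Write $A=K_{t-1,t}$, $B=K_{t,t-1}$, $S=K_{t,t}$ and $\bar S=S-\delta_0$. For a $\beta$-step, (\ref{kernel}) gives $S(x)=A(x)+c_tA(x-1)$ and $B(x)=\bar S(x)+c_t\bar S(x-1)$. We have $j_t(x)-j_t(x-1)=n_{t-1}(x)-n_t(x)$ and $j_t(0)\le n_{t-1}(0)$. So, by mixing,
\begin{align*}
(1-\rho)J_t&=\mathrm{Cov}(j_t(0),n_{t-1}(0))=\sum_{x\le0}\bigl[A(-x)B(x)-S(-x)\bar S(x)\bigr]\\
&=c_t\sum_{x\le0}\bigl[A(-x)\bar S(x-1)-A(-x-1)\bar S(x)\bigr]=(1-\rho)c_tA(-1).
\end{align*}
For an $\alpha$-step, $A(x)=S(x)-c_tS(x-1)$ and $\bar S(x)=B(x)-c_tB(x-1)$. The same telescoping, applied to $\mathrm{Cov}(j_t(0),n_t(0))=-\rho J_t$, gives $J_t=c_tB(-1)$. In both cases the integral equals $\frac1\pi\arg\psi_t(z)$.
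\end{proof}

\noindent\emph{Proof of part} \textbf{i}. Let $(\eta,h)$ be as in Proposition \ref{markov}, with both series divergent. The proposition gives a parameter $r$ for the forward chain. After (S2) it also gives a parameter for the backward chain. The two are equal, since each is determined by $\rho$ and $J_1$ through (\ref{flux}).

By Lemma \ref{walk}(a) for the backward chain, a hop at $(0,x)$ multiplies the joint law of $\eta$ and columns $0,1$ by $\Delta_x(X_0)/(c_1r)$. By Lemma \ref{walk}(b) for the forward chain, it divides the transition probability by $c_1r\Delta_x(X_0)$. So it multiplies the law of $(\eta,X_0)$ by $\Delta_x(X_0)^2$.

Lemma \ref{fermi} now applies, and it applies equally to every other column. Given $\eta$, the field is thus a Markov chain with sine marginals and kernels $p_t^r$. Its conditional law depends only on $\rho$ and $r$. By Lemma \ref{bs}, the measure $\mu_z$ with $z=re^{i\pi\rho}$ is a non-frozen ergodic Gibbs measure with the same $\rho$ and $r$. Therefore
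\begin{equation}\label{indep}
h\text{ has law }\mu_z\text{ and is independent of }\eta.
\end{equation}
Distinct $z$ give distinct pairs $(\rho,J_1)$, and hence distinct measures. \hfill$\square$

\subsection{One convergent series}\label{sii}

Let $\xi,\xi'$ be jointly stationary columns of density $\rho$. The chains with parameter $r$ started from them at the same time can be coupled so that, at all later times,
\begin{equation}\label{contr}
\E|h(t,x)-h'(t,x)|\le\E|\xi(0)-\xi'(0)|.
\end{equation}
Indeed, by Lemma \ref{walk}(d) both chains can be placed below the chain started from $\xi\vee\xi'$. By Lemma \ref{walk}(c) all three have the same fluxes. So the two mean differences from the upper chain are constant in time, and their sum is the right side of (\ref{contr}).

Under (\ref{flux}), the probability of a change at $(t,x)$ is $J_t$ for a slow step and $m_t-J_t$ for a fast step. In both cases it is at most $C\ep_t$, where $C$ depends only on $\rho$ and $r$.

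\medskip
\noindent\emph{Proof of part} \textbf{ii}. Assume for the moment only that $\Sigma_-<\infty$. Given $(P,r)$, start the chain at time $-N$ from $\hat h_{-N}=\xi$, where $\xi$ has law $P$. A chain started from $\xi$ at an earlier time is, at time $-N$, within mean distance $C\sum_{t\le-N}\ep_t$ of $\xi$. By (\ref{contr}) these chains form a Cauchy sequence in Ornstein's $\bar d$-metric, on each finite set of columns.

Let $\nu_{P,r}$ be the limit. It is Gibbs, and it is ergodic as a $\bar d$-limit of ergodic processes. It satisfies (\ref{flux}), so it is not frozen. By the Borel--Cantelli lemma $\xi^-$ exists, and its law is $P$.

Now let $\Sigma_+=\infty$, and let $\mu$ be any non-frozen ergodic Gibbs measure. By Proposition \ref{markov} it is a chain with some parameter $r$, so (\ref{flux}) holds. Hence $\xi^-$ exists, has an ergodic law $P$, and satisfies $\E|\hat h_{-N}(0)-\xi^-(0)|\to0$. Applying (\ref{contr}) to the pair $(\hat h_{-N},\xi^-)$ gives $\mu=\nu_{P,r}$. The symmetric case follows by (S2). \hfill$\square$

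\medskip
\noindent\emph{Proof of part} \textbf{iv}. One direction is part \textbf{i}. For the other, we may assume by (S2) that $\Sigma_-<\infty$. Under $\mu_z$ the limit $\xi^-$ is a sine process. So $\nu_{P,r}$ with $P$ a Bernoulli measure is not one of the $\mu_z$. \hfill$\square$

\subsection{Two convergent series}\label{siii}

Here we work with normalized heights. In these coordinates every function that does not depend on $t$ and is a valid column is admissible. Adjacent vertices lie in the same row or in neighboring rows.

\begin{lemma}\label{conv}
If $\Sigma_+<\infty$, then $\xi^+$ exists a.s.\ under every non-frozen ergodic Gibbs measure.
\end{lemma}

\begin{proof}
\textbf{1.} We first show that $\sup_{t\ge0}\hat h_t(0)<\infty$. Let $D$ be the event that the hop at $(0,0)$ is admissible for the columns $t\le0$. It has positive probability because $J_0<m_0$. (For a $\beta$-step, consider the highest pausing particle of a run. For an $\alpha$-step, use (S1).)

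Fix $T_0<T$, and reorder steps $1,\dots,T$ so that the slow ones come first. Each interchange of a fast step with a following slow step replaces a column lying below both its neighbors by a column lying above both. So $\max_{0\le t\le T}\hat h_t(0)$ does not decrease, and in the end it is attained after the last slow step. Next permute the slow steps so that those with original index greater than $T_0$ come first. Call these the late steps.

Suppose that $D$ occurs and that the original maximum exceeds $\hat h_0(0)+T_0$. Then the particle at $0$ moves during the late steps. If it first moves at the step with parameter $c_k$, we can raise it to site $1$ from time $0$ until that step. This modification is admissible and injective, and it multiplies the weight by $c_0/c_k$. So the event has probability at most $c_k/c_0$. Summing over $k$ and letting $T\to\infty$,
\[
\PP\Bigl\{D,\ \sup_{t\ge0}\hat h_t(0)>\hat h_0(0)+T_0\Bigr\}\le c_0^{-1}\sum_{k>T_0}\ep_k.
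\]
Thus the supremum is finite on $D$. Its finiteness is a shift-invariant event, so it holds a.s. By (S3) the infimum is finite as well.

\textbf{2.} Let $\overline\xi$ and $\underline\xi$ be the upper and lower limits of $\hat h_t$. They are stationary columns of density $\rho$. Suppose that $\overline\xi(x)>\underline\xi(x)$. The same inequality holds at $x-1$ if $\overline\xi$ has a particle at $x$, and at $x+1$ if $\overline\xi$ has a hole at $x+1$. So we may choose $x$ such that $\overline\xi$ has a hole at $x$ and a particle at $x+1$. Then $\overline\xi-\delta_x$ is a valid column.

For large $t$ we have $\hat h_t\le\overline\xi$ at the sites $x-1,x,x+1$. There are infinitely many maximal time intervals $[k,l)$ on which $\hat h_t(x)=\overline\xi(x)$. On a late interval of this kind we may lower $\hat h_t(x)$ by one, since locally this takes the minimum with $\overline\xi-\delta_x$. Doing so removes the changes at $(k,x)$ and $(l,x)$.

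For fixed $x,k,l$, the probability that such a removal is possible is at most $\ep_k\ep_l$. By the Borel--Cantelli lemma only finitely many removals are possible in each row. This is a contradiction.
\end{proof}

\noindent\emph{Proof of part} \textbf{iii}. The limits exist by Lemma \ref{conv} and (S2). We drop the hats.

\textbf{1.} \emph{A modification.} Let $f$ be admissible, with limits $(\xi^-,\xi^+)$. Define the columns
\[
\zeta^-(x)=\max_tf_t(0)-\max(x,0),\qquad\zeta^+(x)=\min_tf_t(0)+\max(-x,0).
\]
For admissible $h$ with the same limits, put
\[
\Phi_f(h)=\bigl(h\vee(f\wedge\zeta^-)\bigr)\wedge(f\vee\zeta^+).
\]
This function is admissible. It equals $f$ in row $0$ and wherever $h=f$. Each of its changes is a change of $h$ or of $f$. Suppose that
\begin{equation}\label{cone}
\zeta^-\le h\le\zeta^+\quad\text{in the rows }\pm L_0.
\end{equation}
Then the same inequalities hold in all rows $|x|\ge L_0$, so $\Phi_f(h)=h$ there. In that case $\Phi_f$ is a finite modification.

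\textbf{2.} \emph{Uniqueness.} Take two stationary Gibbs fields with the same law of limits. Couple them so that they have the same limits and are conditionally independent given these. Call them $h$ and $h'$. The columns $\sup_th_t$ and $\inf_th_t$ are stationary, of density $\rho\in(0,1)$. So (\ref{cone}) holds, with $f=h'$, for large $L_0$. Thus a finite modification of $h$ makes it agree with $h'$ in row $0$.

Consider the event that the rows of agreement have density zero. It is unchanged by finite modifications, and on it row $0$ is a.s.\ not a row of agreement. So this event is null, and rows of agreement occur arbitrarily far in both directions. Each row contains only finitely many disagreements. Hence all clusters of $\{h\ne h'\}$ are finite, and Lemma \ref{swap} shows that $h$ and $h'$ have the same law.

If the law of the limits is ergodic, then almost every ergodic component of the measure has this same law of limits. By uniqueness the measure is ergodic.

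\textbf{3.} \emph{Existence.} For each attainable pair choose, measurably, an admissible $f$ with these limits. We may assume that $\xi^-\wedge\xi^+\le f\le\xi^-\vee\xi^+$. Let $\Gamma_L^f$ be the Gibbs law on the functions that have the same limits as $f$ and agree with $f$ in the rows $|x|\ge L$. It is well defined, because such a function is determined by its finitely many changes in the other rows, and $\prod_t(1+\ep_t)<\infty$. It increases with $f$.

Suppose that $f$ does not depend on $t$. Then the normalizing sum is at least $1$. So the number $N$ of changes satisfies $\E\,2^N\le\prod_t(1+2\ep_t)^{2L}$, and Jensen's inequality gives $\E N\le CL$.

Now sample the pair from the given law, sample $h$ from $\Gamma_L^f$, and shift everything by a uniformly chosen $x\in(-L,L)$. Compare with the laws for the two time-independent functions $\xi^-\wedge\xi^+$ and $\xi^-\vee\xi^+$. In each row, the largest distance of $h$ from the interval between these two functions has mean bounded by a constant. From now on let $f$ be the function chosen for the shifted pair. Since $0<\rho<1$, condition (\ref{cone}) holds with probability close to $1$ if $L_0$ is large, uniformly in large $L$.

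Condition on the pair and on the rows $|x|\ge L_0$, and assume (\ref{cone}). The map $\Phi_f$ can add only changes of $f$ in the rows $|x|<L_0$, and these form a fixed finite set. A function $h$ is recovered from $\Phi_f(h)$ and the sets of added and removed changes. For large $T$, any change of $h$ in row $0$ at a time $|t|>T$ is removed. Summing over the possible sets, we find that such a change has conditional probability at most
\[
C(f,L_0)\prod_t(1+\ep_t)^{2L_0}\sum_{|t|>T}\ep_t .
\]
So the times of the changes in row $0$ are tight as $L\to\infty$. The same holds in every row, since the laws are asymptotically stationary. Any limit point is a stationary Gibbs measure with the prescribed limits. \hfill$\square$

\section{Delocalization}\label{deloc}

We now drop all invariance assumptions. Let $\Lambda_N=[-N,N]^2$. Let $\lambda_N(v)$ be the largest atom of the conditional law of $h(v)$, given the heights outside $\Lambda_N$. It is a reverse submartingale in $N$, so it converges to a tail variable. Following Laslier \cite{La}, call a Gibbs measure \emph{spread-out} if $\lambda_N(0)\to0$ a.s.

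\begin{theorem}\label{second}
\textbf{i)} If $\Sigma_-=\Sigma_+=\infty$, then every $\mu_z$ is extremal, and the spread-out Gibbs measures are exactly the mixtures of the $\mu_z$.

\textbf{ii)} Otherwise no $\mu_z$ is extremal, and no Gibbs measure is spread-out.
\end{theorem}

\noindent\textbf{Comments.} 1. For uniform lozenge tilings, part \textbf{i} follows from \cite{La} and \cite{Sh}. Step 1 of the proof below is Laslier's argument that a spread-out measure is translation invariant.

\medskip
\noindent 2. We do not classify the Gibbs measures that are neither stationary nor spread-out.

\medskip
\begin{proof}
\textbf{1.} Let $\mu$ be spread-out. Take two samples $h,h'$ that agree outside $\Lambda_N$ and are conditionally independent inside. Put $\tilde h(t,x)=h'(t,x+1)$ and $g=h-\tilde h$. Then $g\in\{0,1\}$ off the finite region in which both $h$ and $\tilde h$ are free.

Let $A$ be an event determined by the increments in a finite connected set $W\ni0$. If $g\ge2$ on $W$, Lemma \ref{swap} with $m=1$ exchanges these increments and produces $g\le0$ on $W$. If $g\le-1$ on $W$, the lemma with $m=0$ does the same and produces $g\ge1$. The two images are disjoint. Hence, given the heights outside $\Lambda_N$,
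\[
\PP\{h\in A\}-\PP\{\tilde h\in A\}\le\PP\{|g(0)|\le|W|+1\}\le(2|W|+3)\lambda_N(0).
\]
Apply this to $A$ and to its complement, and let $N\to\infty$. It follows that almost every extremal component of $\mu$ is stationary. Being tail trivial, it is ergodic. It is spread-out, so it is not frozen.

\textbf{2.} Let both series diverge. By step 1 and Theorem \ref{main}, a spread-out measure is a mixture of the $\mu_z$. Now let $h$ have law $\mu_z$, and take for $\eta$ the conditional law of $h$ given the tail $\sigma$-field. The pair $(\eta,h)$ satisfies the hypotheses of Proposition \ref{markov}. By (\ref{indep}), $\eta=\mu_z$ a.s. So $\mu_z$ is extremal.

It remains to show that $\mu_z$ is spread-out. By extremality $\lambda_N(v)$ tends to a constant $\lambda$. By stationarity this constant is the same for all $v$ in column $0$. Suppose that $\lambda>0$.

The conditional law of $h(v)$ is log-concave, as in \cite{Sh}. Indeed, for two conditionally independent samples, Lemma \ref{swap} with $m=1$ maps the outcome $(k+1,k-1)$ injectively into the outcome $(k,k)$. A log-concave law on $\Z$ with an atom of size at least $\lambda/2$ has variance at most a constant $C(\lambda)$.

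So for each $x$ and all large $N$, the conditional variance of $h(0,0)-h(0,x)$ is at most $4C(\lambda)$. By extremality it converges to the unconditional variance. But this is the variance of the number of sine particles in $[1,x]$, which grows like $\log x$. Hence $\lambda=0$. Mixtures of spread-out measures are spread-out, so part \textbf{i} is proved.

\textbf{3.} Suppose, using (S2) if necessary, that $\Sigma_+<\infty$. By Lemma \ref{conv}, under every non-frozen ergodic Gibbs measure $\hat h_T(0)-h(0,0)$ converges a.s. So it has an atom whose size stays bounded below as $T\to\infty$. For $T>N$ the value $\hat h_T(0)$ is determined by the heights outside $\Lambda_N$. Hence $\E\lambda_N(0)$ is bounded below, and by step 1 no spread-out measure exists.

Finally, under $\mu_z$ the particle configuration of $\xi^+$ is a nonconstant tail variable. So $\mu_z$ is not extremal.
\end{proof}

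\end{document}
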